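\documentclass{article}
\usepackage{amsfonts, amssymb, amsmath}
\usepackage{indentfirst}
\usepackage[width=445pt, height=651pt, hcentering, vcentering]{geometry}

\newcommand{\We}{\mathcal{W}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Mo}{\mathcal{M}}
\newcommand{\Th}{\Theta}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\Proof}{\mbox{\bf Proof: }}
\newcommand{\qed}{\mbox{}\hfill\mbox{$\square$}\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{The weak closure of a Kac-Moody group\\ and the faces of the Tits cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
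\maketitle

\begin{abstract}\noindent We determine the weak operator closure of a complete Kac-Moody group over a finite field in an arbitrary unitary representation, provided its proper parabolic subgroups have property (T). It is the monoid generated by the group and one projection for each Weyl group orbit of faces of the Tits cone. We also describe its idempotents. Conversely, for every indecomposable type of rank at least three which is not 2-spherical, and every finite field, we construct a representation which is not mixing, although no noncompact open subgroup fixes a nonzero vector. Over large fields this decides exactly to which Kac-Moody groups the Howe-Moore theorem extends.
\end{abstract}

\section*{Introduction}

The face monoid of a Kac-Moody group has been introduced by C. Mokler in \cite{M1}. It is the Zariski closure of the group in its integrable highest weight representations. Like the reductive monoids of M. S. Putcha and L. E. Renner, it is generated by its unit group and by idempotents which are indexed by the faces of a convex cone. Here this is the Tits cone $X$ of the Weyl group $(\We,(\sigma_i)_{i\in I})$. Related monoids are constructed in \cite{LLM}.

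The faces of $X$ have been determined for arbitrary linear Coxeter systems in \cite{M2}, after work of E. Looijenga, P. Slodowy, and M. Dyer. A set $\Th\subseteq I$ is called special if each of its connected components generates an infinite group. For a free linear Coxeter system the $\We$-orbits of faces are represented by certain faces
\begin{equation*}
 R(\Th),\quad \Th\text{ special}.
\end{equation*}

Over a finite field a Kac-Moody group has a locally compact completion $G$, and one may ask for the closure of $G$ in its unitary representations $\pi$, with respect to the weak operator topology. For simple Lie groups and simple algebraic groups over local fields the answer is the theorem of R. E. Howe and C. C. Moore \cite{HM}, see also \cite{Ve}: Only the projection onto the fixed vectors has to be added. Equivalently, a representation without fixed vectors is mixing, i.e., its matrix coefficients vanish at infinity. This has been extended to groups acting on trees in \cite{BM}, and on affine buildings in \cite{Ci}. Recently P.-E. Caprace and A. Thom gave in \cite{CT} a criterion for mixing for groups acting on general buildings. Combined with property (T), it yields the Howe-Moore theorem for certain nonaffine Kac-Moody groups.

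For most Kac-Moody groups the theorem cannot hold in this form, because the standard parabolic subgroups $P_\Th$, $\Th\neq\emptyset$ special, are open and noncompact. By P.-E. Caprace and T. Marquis \cite{CM}, every open subgroup has finite index in a parabolic subgroup. We denote by
\begin{equation*}
 e(\Th),\quad \Th\text{ special},
\end{equation*}
the projection onto the closure of the space of vectors with finite $P_\Th$-orbit. In this article we investigate whether these projections account for everything which happens at infinity. We consider the following properties of $G$:
\begin{itemize}
\item[(M)] For every unitary representation $\pi$, the weak closure of $\pi(G)$ is the monoid generated by $\pi(G)$ and the projections $e(\Th)$, $\Th$ special.
\item[(HM)] Every unitary representation with $e(\Th)=0$ for all special sets $\Th\neq\emptyset$ is mixing.
\end{itemize}
Property (M) is the unitary counterpart of the description of the face monoid, and it implies (HM). For Kac-Moody groups the hypothesis in (HM) says that no noncompact open subgroup fixes a nonzero vector.

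Let $G$ be a complete Kac-Moody group over $\F_q$ with indecomposable generalized Cartan matrix $(a_{ij})$ of size $n\geq 3$. We obtain in Theorem \ref{KM} that for $q\geq 3(n-2)^2$
\begin{equation}\label{main}
 \text{(M)}\quad\iff\quad\text{(HM)}\quad\iff\quad a_{ij}a_{ji}\leq 3\ \text{ for all } i\neq j .
\end{equation}
The implications from left to right hold for all $q$. The second equivalence holds in every rank as soon as $q\geq 11$. The groups of type $E_n$, and those of 2-spherical hyperbolic type, have property (M) over every finite field.

The results behind (\ref{main}) concern any locally compact group with a BN-pair in which $B$ is profinite and open. They are the following.

In Theorem \ref{closure} of Subsection \ref{SubClosure} we show that (M) holds if the proper parabolic subgroups have property (T). It is not assumed for $G$ itself. The main obstacle is that multiplication is not jointly continuous in the weak topology. We use a finer notion of convergence, which is compatible with products whose Weyl group lengths add. For Kac-Moody groups as above we find in Theorem \ref{idem} that the idempotents of the closure are the conjugates of the $e(\Th)$. In a sufficiently large representation, and for $g\in BwB$,
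\begin{equation*}
 \pi(g)e(\Th')\pi(g)^{-1}\leq e(\Th)\quad\iff\quad wR(\Th')\subseteq R(\Th).
\end{equation*}
Thus the closure has the cross section lattice and the type map which are attached to the Tits cone in \cite{M2}.

In Theorem \ref{exotic} of Section \ref{SecInf} we show that (HM) fails whenever an edge with label $\infty$ is adjacent to a third vertex of the Coxeter diagram. The reason is the phenomenon, discovered by A. Paszkiewicz \cite{Pa}, that infinite products of finitely many projections need not converge strongly. The examples with three projections in \cite{KM}, \cite{KP} cannot be used as they stand, because two of our three pairs of projections may be tied by Hecke relations. We give a construction in which one free pair suffices.

That property (T) of the minimal noncompact parabolic subgroups is enough for (HM) should be credited to the approach of \cite{CT}. We include a short proof in Proposition \ref{mix} (b), and do not claim it as new. The cases which remain open are listed in Remark \ref{open}.

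\tableofcontents

\section{Some results on products of projections}

Hilbert spaces are complex, and projections are orthogonal. We write $[Z]$ for the projection onto a closed subspace $Z$. By a theorem of J. von Neumann, $([Z][Z'])^N$ converges strongly to $[Z\cap Z']$ for $N\to\infty$.

Let $J$ be a finite nonempty set, let $p_i$, $i\in J$, be projections on a Hilbert space, and let $q_i\geq 2$. For $K\subseteq J$ we set
\begin{equation*}
 \tau_i:=p_i-q_i^{-1}(1-p_i),\qquad p_K:=\Big[\bigcap_{i\in K}\im p_i\Big],\qquad \ep_K(z):=\Big(\sum_{i\in K}\|z-p_iz\|^2\Big)^{1/2},
\end{equation*}
where $p_\emptyset=1$. We say that $K$ has a gap if there is a constant $C$ such that
\begin{equation}\label{gap}
 \|z-p_Kz\|\leq C\,\ep_K(z)\quad\text{ for all } z.
\end{equation}
For a word $w=i_1\cdots i_l$ we set $\tau_w:=\tau_{i_1}\cdots\tau_{i_l}$, which is a contraction. A $K$-block is a word $iy$, where $i\in K$ and the set of letters of $y$ is $K\setminus\{i\}$. If $K\neq\emptyset$, every word $w$ in the alphabet $K$ is uniquely of the form $w=xb_k\cdots b_1$, with $K$-blocks $b_1,\ldots,b_k$ and a word $x$ which misses a letter of $K$. We set $k_K(w):=k$.

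The following proposition combines ideas of M. Sakai \cite{Sa}, who treats products with blocks of bounded length, and H. H. Bauschke \cite{Ba}, who assumes a regularity condition for all subsets. We need it uniformly in the word.

\begin{prop}\label{conv} Suppose that every proper subset of $J$ has a gap. Then for every vector $z$ we have $\|\tau_wz-p_Jz\|\to 0$ as $k_J(w)\to\infty$.
\end{prop}
\Proof By $C$ we denote constants which do not depend on the words and vectors involved.

(a) Let $y$ be a word whose set of letters is $K\subseteq J$. We show by induction over $|K|$ that
\begin{equation}\label{loss}
 \ep_K(z)^2\leq C\,(\|z\|^2-\|\tau_yz\|^2).
\end{equation}
This is trivial for $K=\emptyset$. Otherwise write $y=y''iy'$ with a $K$-block $iy'$. Set $K':=K\setminus\{i\}$, $z':=\tau_{y'}z$, and $\delta^2:=\|z\|^2-\|\tau_yz\|^2$. By induction $\ep_{K'}(z)\leq C\delta$. Since $\tau_{y'}$ fixes $p_{K'}z$ and $K'$ has a gap, we get $\|z-z'\|\leq 2\|z-p_{K'}z\|\leq C\delta$. Furthermore,
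\begin{equation*}
 \tfrac34\|z'-p_iz'\|^2\leq\|z'\|^2-\|\tau_iz'\|^2\leq\delta^2 .
\end{equation*}
Hence $\|z-p_iz\|\leq C\delta$, which proves (\ref{loss}).

(b) Let $\emptyset\neq K\subsetneqq J$. By (\ref{gap}) and (\ref{loss}) there is a $\theta<1$ with $\|\tau_b(1-p_K)\|\leq\theta$ for all $K$-blocks $b$. Thus $\|\tau_y-p_K\|\leq\theta^{k_K(y)}$ for all words $y$ in $K$. A word with $k_K(y)\leq k$ is a product of at most $2k+1$ words, each of which is a letter or misses a letter of $K$. By induction over $|K|$, the set of all $\tau_y$, $y$ a word in $K$, is totally bounded in the operator norm. So the operators of the $J$-blocks form a relatively compact set.

(c) For a $J$-block $b=iy$ we have
\begin{equation}\label{pair}
 |\ip{z-\tau_bz}{z'}|\leq C\,\ep_J(z)\,\ep_J(z').
\end{equation}
Indeed, set $K:=J\setminus\{i\}$ and $z'':=\tau_yz$. The vector $z-z''$ is orthogonal to $\im p_K$ and has norm at most $C\ep_J(z)$. Therefore $z''-\tau_iz''=(1+q_i^{-1})(1-p_i)z''$, which is orthogonal to $\im p_i$, also has norm at most $C\ep_J(z)$. Now pair these two vectors with $z'-p_Kz'$ and $z'-p_iz'$, respectively.

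(d) We may assume $p_Jz=0$. Suppose there is a sequence of words $w$ with $k_J(w)\to\infty$ and $\|\tau_wz\|\geq\delta>0$. By (b) we may assume that for every $j$ the operators of their $j$-th blocks, counted from the right, converge in norm to an operator $S_j$. Set $z_0:=z$, $z_j:=S_jz_{j-1}$, and $\ep_j:=\ep_J(z_j)$. Then $\|z_j\|\geq\delta$ and $p_Jz_j=0$. The estimates (\ref{loss}) and (\ref{pair}) hold for the $S_j$. In particular, $\sum_j\ep_j^2<\infty$. Hence every weak cluster point of $(z_j)$ is fixed by all $p_i$, and so $z_j\to 0$ weakly. By (\ref{pair}),
\begin{equation*}
 \delta^2\leq\|z_m\|^2=\ip{z_0}{z_m}-\sum_{j<m}\ip{z_j-z_{j+1}}{z_m}\leq|\ip{z_0}{z_m}|+C\sqrt m\,\ep_m\Big(\sum_j\ep_j^2\Big)^{1/2}.
\end{equation*}
This is impossible, because $\liminf_m\sqrt m\,\ep_m=0$.
\qed

The next two results are needed only in Section \ref{SecInf}. For orthonormal vectors $x,y$ and $t>0$, the rotation $u_t$ in the plane of $x,y$ is the unitary operator with $u_tx=\cos t\,x+\sin t\,y$ and $u_ty=-\sin t\,x+\cos t\,y$, which is the identity on $\{x,y\}^\bot$.

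\begin{lem}\label{rot} Let $Y,Y'$ be closed subspaces such that $M:=Y+Y'$ is closed. Let $x,y$ be orthonormal, $x\in M$. Suppose that $y\in M$, or that there is an $r\in Y\cap Y'$ with $\ip rx\neq0$ and $\ip ry=0$. Then $u_tY+Y'=M+\C y$ for all sufficiently small $t>0$.
\end{lem}
\Proof The inclusion ``$\subseteq$'' is clear. Among the bounded operators between two Hilbert spaces the surjective ones form a norm open set. If $y\in M$ we apply this to the maps $Y\oplus Y'\to M$, $(a,a')\mapsto u_ta+a'$. In the other case $r_t:=t^{-1}(u_tr-r)$ lies in $u_tY+Y'$ and converges to $\ip rx y$ for $t\to0$. We use the maps $Y\oplus Y'\oplus\C\to M+\C y$, $(a,a',c)\mapsto u_ta+a'+cr_t$.
\qed

The idea to move a vector along quarter circles by means of rapidly decreasing scales is taken from \cite{Pa}, \cite{KM}, \cite{KP}. The point of the following proposition is that a single chain of subspaces serves for all quarter circles.

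\begin{prop}\label{div} Let $H_0,H_1$ be separable Hilbert spaces of infinite dimension. Let $0<\gamma<1$, and let $D:=1\oplus\gamma$ on $Z_0:=H_0\oplus H_1$. There exist closed subspaces $Z_0\supseteq Z_1\supseteq Z_2\supseteq\cdots$ of finite codimension with $\bigcap_\nu Z_\nu=\{0\}$, unit vectors $h_0,h_1,\ldots\in H_0$, pairwise different indices $\nu_1,\nu_2,\ldots\geq1$, and exponents $N_1,N_2,\ldots\geq 1$, such that
\begin{equation*}
 \sum_{k\geq1}\eta_k<\frac14\quad\text{ where }\quad\eta_k:=\big\|\,([Z_{\nu_k}]D[Z_{\nu_k}])^{N_k}h_{k-1}-h_k\,\big\| .
\end{equation*}
\end{prop}
\Proof (a) Set $f(a):=(1+\gamma a)/(1+a)$. Then $f(0)=1$, and $0<f(a)<1$ for $a>0$. Let $e_1,e_2,\ldots$ be an orthonormal base of $H_0$. For $m\geq1$ set $E_m:=\C e_m+\C e_{m+1}$, $L_m:=2^{m+5}$, and
\begin{equation*}
 h_{m,l}:=\cos\frac{\pi l}{2L_m}\,e_m+\sin\frac{\pi l}{2L_m}\,e_{m+1},\qquad 0\leq l\leq L_m .
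\end{equation*}
Starting with any $0<a_{m,1}\leq L_m^{-4}$, we choose for $l=1,\ldots,L_m$ first $N_{m,l}\in\N$ and then $0<a_{m,l+1}<a_{m,l}$ such that
\begin{equation}\label{scales}
 f(a_{m,l})^{N_{m,l}}<L_m^{-2}\quad\text{ and }\quad f(a_{m,l+1})^{N_{m,l}}>1-L_m^{-2}.
\end{equation}
We do this first for all odd $m$. For even $m$ we then take $a_{m,1}$ smaller than all the numbers $a_{m-1,l}$ and $a_{m+1,l}$. Let $S_{m,l}$ be the operator on $E_m$ which is $a_{m,l+1}$ on $h_{m,l}$, and $a_{m,l}$ on the orthogonal line. Then
\begin{equation}\label{mono}
 a_{m,L_m+1}\leq S_{m,L_m}\leq\cdots\leq S_{m,2}\leq S_{m,1}\leq a_{m,1}.
\end{equation}

(b) We build a sequence $0=S_0,S_1,S_2,\ldots$ of operators of finite rank on $H_0$. Suppose that the last operator obtained is diagonal in the base $(e_k)$. To run through $m$ means to replace its restriction to $E_m$ successively by $S_{m,L_m},\ldots,S_{m,1}$, and by the scalar $a_{m,1}$. Each replacement gives a new term, and the last one is diagonal again. We run through
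\begin{equation*}
 m=2,\,1,\,4,\,3,\,6,\,5,\,\ldots
\end{equation*}
After each odd $m$ we insert one more term, in which the entries at $e_1,\ldots,e_m$ are raised to $m$.

Before an even run $m$ the entries at $e_m,e_{m+1}$ are zero. Before an odd run $m$ they are $a_{m-1,1}$ and $a_{m+1,1}$, where $a_{0,1}:=0$, and these are at most $a_{m,L_m+1}$. By (\ref{mono}) the sequence $(S_\nu)$ is increasing. Furthermore, $\sup_\nu\ip{S_\nu h}{h}=\infty$ for all $h\neq0$.

(c) Set $C_\nu:=(S_\nu-S_{\nu-1})^{1/2}$. We identify $H_1$ with $\bigoplus_{\nu\geq1}\im C_\nu$ and define
\begin{equation*}
 Z_\nu:=\{\,h\oplus(x_1,x_2,\ldots)\mid x_k=C_kh\text{ for all }k\leq\nu\,\}.
\end{equation*}
These spaces have finite codimension. Their intersection is zero, since $\sum_k\|C_kh\|^2=\infty$ for $h\neq0$. We get an isometry $V_\nu:H_0\to Z_\nu$ by
\begin{equation*}
 V_\nu h:=h'\oplus(C_1h',\ldots,C_\nu h',0,\ldots)\quad\text{ where }\quad h':=(1+S_\nu)^{-1/2}h .
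\end{equation*}
The orthogonal complement of its image in $Z_\nu$ is $\bigoplus_{k>\nu}\im C_k$, which is $D$-invariant, and $V_\nu^*DV_\nu=f(S_\nu)$. With $T_\nu:=[Z_\nu]D[Z_\nu]$ and $(1+a)^{-1/2}\geq1-a/2$ we obtain
\begin{equation*}
 T_\nu V_\nu=V_\nu f(S_\nu)\quad\text{ and }\quad\|V_\nu h-h\|^2\leq\ip{S_\nu h}{h}.
\end{equation*}

(d) Let $\nu$ be the step at which $S_{m,l}$ is inserted, and let $N:=N_{m,l}$, $h:=h_{m,l-1}$. Then
\begin{equation*}
 T_\nu^Nh=T_\nu^N(h-V_\nu h)+(V_\nu-1)f(S_\nu)^Nh+f(S_\nu)^Nh .
\end{equation*}
The operator $S_\nu$ preserves $E_m$, and is at most $L_m^{-4}$ there. So each of the first two summands has norm at most $L_m^{-2}$. By (\ref{scales}) the third differs from $\cos(\pi/2L_m)\,h_{m,l}$ by at most $L_m^{-2}$. Hence $\|T_\nu^Nh_{m,l-1}-h_{m,l}\|\leq5L_m^{-2}$. We enumerate the pairs $(m,l)$, $1\leq l\leq L_m$, lexicographically, and set $h_0:=e_1$. Because of $h_{m,L_m}=h_{m+1,0}$ and $\sum_m5/L_m=5/32$ the proposition follows.
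\qed

\section{Locally compact groups with a BN-pair}

\subsection{Notation and some results from the literature\label{SubNot}}

From now on $G$ is a locally compact group with a BN-pair, such that $B$ is a profinite open subgroup. Its Weyl group $(\We,(\sigma_i)_{i\in I})$ has finite rank, Coxeter matrix $(m_{ij})$, and length function $l$. The following facts can be found in Chapter IV, \S2 of \cite{Bo}, and Chapters 5 and 6 of \cite{AB}.

$G$ is the disjoint union of the cells $BwB$, $w\in\We$. We have $BxByB=BxyB$ if $l(xy)=l(x)+l(y)$. In general $B\sigma_iBwB\subseteq B\sigma_iwB\cup BwB$, and similarly on the right. The numbers $q_i:=|B\sigma_iB/B|$ are at least $2$, and $q_w:=|BwB/B|$ is the product of the $q_i$ along a reduced word of $w$. The subgroups which contain $B$ are the groups $P_J=B\We_JB$, $J\subseteq I$. Their conjugates are the parabolic subgroups of type $J$. We have $P_JwP_K=B\We_Jw\We_KB$. If $w$ has minimal length in $w\We_K$ then $|BwP_K/P_K|=q_w$.

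By a theorem of J. Tits, see Section II.1.7 of \cite{Se}, $P_J$ is the direct limit of the groups $P_K$, $K\subseteq J$, $|K|\leq2$, and $P_{\{i,j\}}=P_{\{i\}}*_BP_{\{j\}}$ if $m_{ij}=\infty$. Being generated by compact subgroups, $G$ is unimodular. We give $B$ the Haar measure $1$.

Let $(\pi,\Hi)$ be a continuous unitary representation. A vector is called smooth if its stabilizer is open. The smooth vectors are dense. On the space $\Hi^B$ of $B$-fixed vectors let $p_i$ be the projection onto the $P_{\{i\}}$-fixed vectors. For $g\in BwB$ the operator
\begin{equation*}
 \tau_w:\Hi^B\to\Hi^B,\qquad \tau_wz:=\int_B\pi(bg)z\,db,
\end{equation*}
depends only on $w$. We have $\tau_x\tau_y=\tau_{xy}$ if the lengths add, and $(1+q_i)p_i=1+q_i\tau_{\sigma_i}$. Therefore, $\tau_w$ is the operator attached in Section 1 to any reduced word of $w$. The same applies to representations of $P_J$.

Let $i\neq j$ and $m_{ij}<\infty$. The $B$-biinvariant functions on $P_{\{i,j\}}$ form a finite dimensional $C^*$-algebra, the Hecke algebra, which is generated by $1,p_i,p_j$. Its irreducible modules are the nonzero spaces $V^B$, $V$ an irreducible unitary representation of $P_{\{i,j\}}$. They are described in Section 8.3 of \cite{GP}, and have dimension $1$ or $2$. The characters $p_i=p_j=1$ and $p_i=p_j=0$ always occur. For $m_{ij}=2$ all four characters occur. For $m_{ij}\geq3$ there is an irreducible module of dimension $2$. In such a module $p_i$, $p_j$ project onto lines, whose angle has a cosine $c\in(0,1)$. If $q_i=q_j=q$, the possible values are
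\begin{equation}\label{cos}
 c=\frac{2\cos(\pi k/m_{ij})}{q^{1/2}+q^{-1/2}},\qquad 0<k<\frac{m_{ij}}2 .
\end{equation}

We realize $\We$ as the group of a free linear Coxeter system with Tits cone $X$. For $J\subseteq I$ let $J^\infty$ be the union of the components of $J$ which generate infinite groups. Let $J^\bot$ be the set of $i\in I$ with $m_{ij}=2$ for all $j\in J$. We use the following results of Subsection 3.4 of \cite{M2}. For $\Th$ special, the set $R(\Th)$ of $\We_\Th$-fixed points of $X$ is a face of $X$. Every face is a $\We$-translate of exactly one $R(\Th)$. For $J\subseteq I$, the relative interior of $R(J^\infty)$ contains a point with stabilizer $\We_J$. Finally,
\begin{equation}\label{incl}
 wR(\Th')\subseteq R(\Th)\quad\iff\quad\Th'\supseteq\Th\ \text{ and }\ w\in\We_{\Th^\bot}\We_{\Th'}.
\end{equation}

\subsection{The projections attached to the faces of the Tits cone}

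For subgroups $Q,Q'$ of $G$ we write $Q\preceq Q'$ if $Q\cap Q'$ has finite index in $Q$. On parabolic subgroups this relation is governed by the face lattice of $X$.

\begin{lem}\label{virt} Let $J,K\subseteq I$ and $g\in BwB$. Then $P_J\preceq gP_Kg^{-1}$ if and only if $wR(K^\infty)\subseteq R(J^\infty)$.
\end{lem}
\Proof The first condition says that $P_JgP_K/P_K$ is finite, or equivalently that $\We_Jw\We_K/\We_K$ is finite. Let $\lambda$ be a point in the relative interior of $R(K^\infty)$ with stabilizer $\We_K$. Since $\We_{J^\infty}$ has finite index in $\We_J$, the condition means that the $\We_{J^\infty}$-orbit of $w\lambda$ is finite. In this case the sum of this orbit lies in $R(J^\infty)$. Because this is a face, $w\lambda\in R(J^\infty)$. Conversely, the points of $R(J^\infty)$ are fixed by $\We_{J^\infty}$. Finally, a face contains $w\lambda$ if and only if it contains $wR(K^\infty)$.
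\qed

For a parabolic subgroup $Q$ let $e_Q$ be the projection onto the closure of the space of vectors with finite $Q$-orbit. It commutes with $\pi(Q)$, and so it preserves the smooth vectors. If $Q\preceq Q'$ then $e_{Q'}\leq e_Q$. We set $e(\Th):=e_{P_\Th}$. Then $e(\emptyset)=1$ and $e_{P_J}=e(J^\infty)$. The properties (M) and (HM) are now defined for $G$ as in the introduction.

\begin{lem}\label{fin} Let $\Th$ be special.
\begin{itemize}
\item[(a)] Every finite dimensional $P_\Th$-invariant subspace of $\Hi$ is contained in $\im e(\Th)$.
\item[(b)] We have $\pi(P_\Th)e(\Th)=\pi(B)e(\Th)$.
\end{itemize}
\end{lem}
\Proof Let $O$ be an open normal subgroup of $P_\Th$. Then $OB=P_K$ for some $K\subseteq\Th$. Since $O$ acts trivially on $P_\Th/P_K$, the $B$-orbits on this set have at most $[B:B\cap O]$ elements. Because of $q_w\geq2^{l(w)}$ the set $\We_\Th/\We_K$ is finite. By Lemma \ref{virt} and (\ref{incl}) we get $K=\Th$. Thus $P_\Th=OB$, and $O$ has finite index.

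To (a): The groups $U(d)$ have no small subgroups. So a finite dimensional unitary representation of $P_\Th$ has an open kernel, and hence a finite image.

To (b): For $g\in P_\Th$ the compact sets $B\cap gO$ are nonempty and form a filter base. Let $b$ be a common point. Then $g^{-1}b$ lies in every $O$, and fixes every vector with finite $P_\Th$-orbit.
\qed

\subsection{Kazhdan sets}

We call $K\subseteq I$ a Kazhdan set if (\ref{gap}) holds, with one constant, for the $B$-fixed vectors of all unitary representations of $P_K$. This is the case if $P_K$ has property (T), because the compact groups $P_{\{i\}}$, $i\in K$, generate $P_K$. In particular, it is the case if $\We_K$ is finite.

Let $\rho(K)$ be the largest eigenvalue of the $K\times K$-matrix with zero diagonal, whose other entries are $2\cos(\pi/m_{ij})$. The following criterion is of the kind given in \cite{DJ} and \cite{Ka}. We recall the argument.

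\begin{prop}\label{crit} Suppose that $q_i=q$ and $m_{ij}<\infty$ for all $i,j\in K$, and that $\rho(K)<q^{1/2}+q^{-1/2}$. Then $K$ is a Kazhdan set.
\end{prop}
\Proof Set $z_i:=z-p_iz$ and $\Delta:=\sum_{i\in K}(1-p_i)$. For $i\neq j$ we decompose into irreducible modules of the Hecke algebra of $\{i,j\}$. By (\ref{cos}) and the Cauchy-Schwarz inequality,
\begin{equation*}
 \operatorname{Re}\ip{z_i}{z_j}\geq-\frac{2\cos(\pi/m_{ij})}{q^{1/2}+q^{-1/2}}\,\|z_i\|\,\|z_j\| .
\end{equation*}
Summation gives $\Delta^2\geq\kappa\Delta$ with $\kappa:=1-\rho(K)/(q^{1/2}+q^{-1/2})>0$. Hence $\Delta\geq\kappa(1-p_K)$.
\qed

\section{The weak closure}

In this section $(\pi,\Hi)$ is a unitary representation of $G$. We denote by $\overline{\pi(G)}$ the closure of $\pi(G)$ in the weak operator topology. It is a monoid, since multiplication is separately continuous. We denote by $\Mo$ the monoid generated by $\pi(G)$ and the $e(\Th)$, $\Th$ special. Its elements are the products $\pi(g)e_{Q_1}\cdots e_{Q_k}$. They preserve the smooth vectors.

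\subsection{A seminorm adapted to reduced products}

For $v\in\Hi$ we define a positive operator $\Omega(v)$ of trace $\|v\|^2$, which commutes with $\pi(B)$, by
\begin{equation*}
 \ip{\Omega(v)u}{u}=\int_B|\ip{\pi(b)v}{u}|^2\,db,\qquad u\in\Hi .
\end{equation*}
Then $|v|:=\|\Omega(v)\|^{1/2}$ is a seminorm, and $|v|\leq\|v\|$. If $u$ is fixed by an open subgroup $U$ of $B$ then
\begin{equation}\label{weak}
 |\ip vu|^2\leq[B:U]\,|v|^2\,\|u\|^2 .
\end{equation}
This seminorm is not $G$-invariant. We have the following substitute.

\begin{lem}\label{semi} Let $g\in BxB$ and $g'\in ByB$ with $l(xy)=l(x)+l(y)$. Let $r\in\Hi$ be fixed by an open subgroup of index $d$ in $B\cap g'Bg'^{-1}$. Then $|\pi(g)r|^2\leq d\,|r|^2$.
\end{lem}
\Proof Set $B_1:=B\cap g^{-1}Bg$ and $B_2:=B\cap g'Bg'^{-1}$. We first show $B=B_1B_2$. There are $q_xq_y=q_{xy}$ pairs $(g_1B,g_2B)$ with $g_1\in BxB$ and $g_1^{-1}g_2\in ByB$. Their second entries exhaust $BxyB/B$, so such a pair is determined by its second entry. Let $b\in B$. There is a $b'\in B$ with $gbg'B=b'gg'B$. Comparing the pairs $(gB,gbg'B)$ and $(b'gB,b'gg'B)$ we find $b_1:=g^{-1}b'g\in B_1$. From $bg'B=b_1g'B$ we get $b_1^{-1}b\in B_2$.

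Let $B_2'\subseteq B_2$ be the subgroup which fixes $r$. Then $B_1B_2'$ has measure at least $1/d$. For a unit vector $u$ the operator $Y:=\pi(g)^{-1}\Omega(u)\pi(g)$ is positive, has trace $1$, and commutes with $\pi(B_1)$. The nonnegative function $b\mapsto\ip{Y\pi(b)r}{\pi(b)r}$ is constant on $B_1B_2'$. Hence
\begin{equation*}
 \int_B|\ip{\pi(bg)r}{u}|^2\,db=\ip{Yr}{r}\leq d\int_B\ip{Y\pi(b)r}{\pi(b)r}\,db=d\operatorname{tr}(Y\Omega(r))\leq d\,|r|^2 .
\end{equation*}
Now take the supremum over $u$.
\qed

\subsection{Generators of the weak closure\label{SubClosure}}

\begin{thm}\label{closure} Suppose that every proper subset of $I$ is a Kazhdan set. Then $\overline{\pi(G)}=\Mo$. Thus $G$ has property (M).
\end{thm}
\Proof Let $\alpha$ run through a set equipped with an ultrafilter, along which all limits are taken. We say that a family $(g_\alpha)$ in $G$ tends to $T\in\Mo$ if
\begin{equation*}
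 \lim_\alpha|\pi(g_\alpha)v-Tv|=0\quad\text{ for all }v\in\Hi .
\end{equation*}
It suffices to check this for smooth $v$. By (\ref{weak}) it implies that $T$ is the weak limit of $\pi(g_\alpha)$.

(a) Let $g_\alpha\in Bx_\alpha B$ and $g'_\alpha\in By_\alpha B$ with $l(x_\alpha y_\alpha)=l(x_\alpha)+l(y_\alpha)$. Suppose that $(g_\alpha)$ tends to $S$ and $(g'_\alpha)$ tends to $T$. We show that $(g_\alpha g'_\alpha)$ tends to $ST$.

Let $v$ be smooth. There is an open subgroup $U$ of $B$ which fixes $v$ and $Tv$. The vector $r_\alpha:=\pi(g'_\alpha)v-Tv$ is fixed by $U\cap g'_\alpha U(g'_\alpha)^{-1}$, whose index in $B\cap g'_\alpha B(g'_\alpha)^{-1}$ is at most $[B:U]^2$. By Lemma \ref{semi},
\begin{equation*}
 |\pi(g_\alpha g'_\alpha)v-STv|\leq[B:U]\,|r_\alpha|+|\pi(g_\alpha)Tv-STv|\ \to\ 0 .
\end{equation*}

(b) Let $\emptyset\neq J\subseteq I$ and $g_\alpha\in Bw_\alpha B$, $w_\alpha\in\We_J$. Suppose that $w_\alpha$ has a reduced word, denoted by the same symbol, such that $\lim_\alpha k_J(w_\alpha)=\infty$. The letters of a component of $J$ of finite type occur only a bounded number of times in a reduced word. Hence $J$ is special. We show that $(g_\alpha)$ tends to $\pi(b)e(J)$ for some $b\in B$.

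By Lemma \ref{fin} (b) we have $\pi(g_\alpha)e(J)=\pi(b_\alpha)e(J)$ with $b_\alpha\in B$. These operators converge strongly to $\pi(b)e(J)$, where $b:=\lim_\alpha b_\alpha$. It remains to treat a smooth unit vector $v\in\Hi':=\ker e(J)$.

The group $P_J$ acts unitarily by conjugation on the Hilbert-Schmidt operators on $\Hi'$. If $F\neq0$ were a fixed vector, then $F^*F$ would have a nonzero finite dimensional invariant eigenspace, contrary to Lemma \ref{fin} (a). So $p_J=0$ in this representation. Now let $F_v$ be the projection onto the linear hull of $\pi(B)v$. It has finite rank, is fixed by $B$, and $F_v\geq[\C v]$. Hence $\Omega(\pi(g_\alpha)v)\leq\tau_{w_\alpha}F_v$. With the Hilbert-Schmidt norm $\|\cdot\|_2$ we get from Proposition \ref{conv}
\begin{equation*}
 |\pi(g_\alpha)v|^2\leq\|\tau_{w_\alpha}F_v\|_2\ \to\ 0 .
\end{equation*}

(c) We show by induction over $|J|$ that every family $(g_\alpha)$ in $P_J$ tends to an element of $\Mo$. For $|J|\leq1$ this holds because $P_J$ is compact. Let $|J|\geq2$. Let $g_\alpha\in Bw_\alpha B$, and choose a reduced word of $w_\alpha$. If $\lim_\alpha k_J(w_\alpha)=\infty$ we apply (b).

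Otherwise we may assume, by passing to a member of the ultrafilter, that $k_J(w_\alpha)=k$ for all $\alpha$. Then the word splits into $2k+1$ subwords, each of which misses a letter of $J$. We may also assume that their sets of letters do not depend on $\alpha$. Accordingly, $(g_\alpha)$ is a product of $2k+1$ families which lie in groups $P_K$, $K\subsetneqq J$, and whose lengths add. The induction hypothesis and (a) prove the claim.

(d) Every point of $\overline{\pi(G)}$ is the weak limit of a family $\pi(g_\alpha)$ along some ultrafilter. So (c) gives $\overline{\pi(G)}\subseteq\Mo$. Conversely, let $\Th\neq\emptyset$ be special, and let $c$ be a word in which each letter of $\Th$ occurs once. By a theorem of D. Speyer \cite{Sp}, applied to the components of $\Th$, all words $c^k$ are reduced. We have $k_\Th(c^k)=k$. From (b) we find $\pi(b)e(\Th)\in\overline{\pi(G)}$ for some $b\in B$. Hence $e(\Th)\in\overline{\pi(G)}$.
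\qed

\subsection{The idempotents}

In this subsection we assume, in addition to the hypothesis of Theorem \ref{closure}:
\begin{itemize}
\item[(O)] Every open subgroup of $G$ has finite index in a parabolic subgroup.
\end{itemize}
For complete Kac-Moody groups over finite fields, (O) has been given as Theorem A of \cite{CM}.

\begin{thm}\label{idem} (a) The idempotents of $\overline{\pi(G)}$ are the projections $e_Q$, $Q$ parabolic.

(b) Suppose that $\pi$ contains $\ell^2(G/P_\Th)$ for all special sets $\Th$. Let $\Th,\Th'$ be special and $g\in BwB$. Then
\begin{equation*}
 \pi(g)e(\Th')\pi(g)^{-1}\leq e(\Th)\quad\iff\quad wR(\Th')\subseteq R(\Th).
\end{equation*}
In particular, the $e(\Th)$ are a cross section for the conjugacy classes of idempotents, and the centralizer of $e(\Th)$ in $G$ is $P_{\Th\cup\Th^\bot}$.
\end{thm}
\Proof To (a): An idempotent contraction $f$ is a projection. By Theorem \ref{closure} we have $f=\pi(g)e_{Q_1}\cdots e_{Q_k}$. So the smooth vectors are dense in $\im f$. By comparing norms we see that a vector of $\im f$ is fixed by all $e_{Q_j}$. If it is smooth, it has a finite $Q_j$-orbit by Lemma \ref{fin} (b).

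Let $\mathcal O$ be the set of open subgroups $O$ with $Q_j\preceq O$ for all $j$. It is closed under finite intersections, and it contains the stabilizers of the smooth vectors of $\im f$. By (O) we can choose $O\in\mathcal O$ of finite index in a parabolic subgroup $Q$ of type $J$, such that $|J^\infty|$ is minimal.

Let $O'\in\mathcal O$. Then $O\cap O'$ has finite index in a parabolic subgroup $Q'$ of some type $J'$, and $Q'\preceq Q$. By Lemma \ref{virt} and (\ref{incl}) we have $(J')^\infty\subseteq J^\infty$, and equality holds by minimality. Then (\ref{incl}) shows that the corresponding inclusion of faces is an equality. By Lemma \ref{virt} we get $Q\preceq Q'$, and so $Q\preceq O'$. This proves $f\leq e_Q$.

On the other hand, $Q_j\preceq Q$ gives $e_Q\leq e_{Q_j}$ for all $j$. So $f$ is isometric on $\im e_Q$, which means $e_Q\leq f$.

To (b): The implication ``$\Leftarrow$'' follows from Lemma \ref{virt}. Suppose that the inequality on the left holds. Then the characteristic function of the point $gP_{\Th'}\in G/P_{\Th'}$ lies in $\im e(\Th)$. An element of $\ell^2(G/P_{\Th'})$ with finite $P_\Th$-orbit vanishes on the infinite $P_\Th$-orbits of $G/P_{\Th'}$. So the orbit of $gP_{\Th'}$ is finite, and Lemma \ref{virt} applies again. The remaining statements follow from (\ref{incl}).
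\qed

For a group of unitary operators, the projection onto the closed linear hull of the finite dimensional invariant subspaces belongs to its weak closure, see \cite{dLG}. Therefore, arbitrary subgroups behave like parabolic ones:

\begin{cor} For every subgroup $L$ of $G$ there is a parabolic subgroup $Q$, such that the closed linear hull of the finite dimensional $L$-invariant subspaces of $\Hi$ is $\im e_Q$.
\end{cor}

\subsection{Mixing}

We call a special set minimal if it is minimal among the nonempty special sets. Equivalently, it is a minimal set which generates an infinite group. For part (b) of the next proposition compare \cite{CT}.

\begin{prop}\label{mix} (a) Property (M) implies (HM).

(b) If every minimal special set is a Kazhdan set, then (HM) holds.
\end{prop}
\Proof Let $\pi$ be a representation with $e(\Th)=0$ for all special $\Th\neq\emptyset$.

To (a): The representation $\ell^2(G/B)$ is mixing. So $\pi':=\pi\oplus\ell^2(G/B)$ satisfies the same hypothesis, and (M) gives $\overline{\pi'(G)}\subseteq\pi'(G)\cup\{0\}$. A weak cluster point of $\pi'(g)$ for $g\to\infty$ vanishes on $\ell^2(G/B)$. Hence it is zero.

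To (b): Let $L$ be greater than the lengths of the elements of all finite groups $\We_K$. The letters of a reduced word $y$ of length $L$ include a minimal special set $\Th$. As in the proof of Theorem \ref{closure}, $p_\Th=0$ for the representation on the Hilbert-Schmidt operators on $\Hi$. Let $z$ be a $B$-fixed vector of this representation, and $\delta^2:=\|z\|^2-\|\tau_yz\|^2$. Each of the $L$ factors of $\tau_y$ moves the current vector by at most $\sqrt3\,\delta$. So $\ep_\Th(z)\leq C\delta$, and then $\|z\|\leq C'\delta$. Thus $\|\tau_y\|\leq\theta$ for a constant $\theta<1$. For smooth unit vectors $v,v'$ and $g\in BwB$ we conclude
\begin{equation*}
 |\ip{\pi(g)v}{v'}|^2\leq\ip{\tau_wF_v}{F_{v'}}\leq\theta^{\lfloor l(w)/L\rfloor}\,\|F_v\|_2\,\|F_{v'}\|_2 .
\end{equation*}
\qed

\section{Diagrams with an infinite label\label{SecInf}}

In this section we prove the following theorem.

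\begin{thm}\label{exotic} Suppose that $I$ contains three different elements $1,2,3$ with $m_{12}=\infty$ and $3\leq m_{23}\leq\infty$. Then $G$ has a unitary representation which is not mixing, but whose restriction to $P_\Th$ is mixing for every minimal special set $\Th$. In particular, $G$ has neither property (HM) nor property (M).
\end{thm}

We set $J:=\{1,2,3\}$. We construct first the operators $p_1,p_2,p_3$, then a representation of $P_J$, and induce it to $G$.

\subsection{Admissible triples of projections}

For $i=1,2$ we choose a number $c_i\in[0,1)$. If $m_{i3}=2$ we take $c_i:=0$. If $3\leq m_{i3}<\infty$ we take the cosine of a two-dimensional irreducible module of the Hecke algebra of $\{i,3\}$. If $m_{i3}=\infty$ we take $c_i:=1/2$. Then $c_2\neq0$, and
\begin{equation*}
 r_1:=\Big(\sqrt{1-c_1^2},\,0,\,c_1\Big),\qquad r_2:=\Big(0,\,\sqrt{1-c_2^2},\,c_2\Big),\qquad r_3:=(0,0,1)
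\end{equation*}
is a base of $\C^3$. Let $r$ be a unit vector orthogonal to $r_1$ and $r_2$. It is neither orthogonal nor proportional to $r_3$. Hence
\begin{equation*}
 \gamma:=1-|\ip r{r_3}|^2\ \in\ (0,1).
\end{equation*}
Let $\Sigma$ be the space $\C^3$ with the projections $[\C r_i]$, and let $\Lambda$ be the space $\C^3$ with the projections $1-[\C r_i]$, $i\in J$. Let $H_0$ be a separable Hilbert space of infinite dimension, with three times the identity as projections. On the Hilbert sum
\begin{equation*}
 E:=H_0\oplus\Lambda^{\oplus\infty}\oplus\Sigma^{\oplus\infty}
\end{equation*}
we obtain projections $p_1^0,p_2^0,p_3^0$. If $m_{i3}<\infty$, the pair $p_i^0,p_3^0$ makes $E$ a Hilbert sum of irreducible modules of the Hecke algebra of $\{i,3\}$. To see this, split each $\C^3$ into the plane of $r_i,r_3$ and its normal line.

We call a triple $p_1,p_2,p_3$ of projections on $E$ admissible if $p_3=p_3^0$, and $p_i=u_ip_i^0u_i^{-1}$ for $i=1,2$, where $u_i$ is a unitary operator which commutes with $p_3$ if $m_{i3}<\infty$.

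The next lemma uses a standard dilation for amalgamated products.

\begin{lem}\label{lift} For every admissible triple there is a unitary representation $V$ of $P_J$ with $E\subseteq V^B$, whose operators $p_1,p_2,p_3$ restrict to the given ones on $E$.
\end{lem}
\Proof For $K\subseteq J$ call a unitary representation $V$ of $P_K$ a lift, if $E\subseteq V^B$ and its operators $p_i$, $i\in K$, restrict to the given ones. In a lift we have $\ip{gz}{z'}=\ip{\tau_wz}{z'}$ for $z,z'\in E$ and $g\in BwB$. So the subrepresentation generated by $E$ is unique up to an isomorphism which fixes $E$.

Let $|K|=1$, or let $K=\{i,3\}$ with $m_{i3}<\infty$. Then $E$ is a Hilbert sum of irreducible modules of the Hecke algebra of $K$. The sum of the corresponding irreducible representations of $P_K$ is a lift.

Now let $P_K=P'*_PP''$ with standard parabolic subgroups $P,P',P''$, and let $V',V''$ be lifts for $P',P''$. We identify their $P$-subrepresentations generated by $E$, and write $V'=V_0\oplus D'_0$, $V''=V_0\oplus D''_0$. Because $P$ is open, we can define representations $D'_k,D''_k$ of $P$ recursively by
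\begin{equation*}
 \Ind_P^{P'}D''_k=D''_k\oplus D'_{k+1}\quad\text{ and }\quad\Ind_P^{P''}D'_k=D'_k\oplus D''_{k+1}.
\end{equation*}
The representation $V:=V_0\oplus\bigoplus_{k\geq0}(D'_k\oplus D''_k)$ of $P$ can be regrouped as
\begin{equation*}
 V=V'\oplus\bigoplus_{k\geq0}\Ind_P^{P'}D''_k=V''\oplus\bigoplus_{k\geq0}\Ind_P^{P''}D'_k .
\end{equation*}
So it extends to $P'$ and to $P''$, and hence to a lift for $P_K$. The extension is continuous since $P$ is open.

We apply this to $P_{\{i,3\}}=P_{\{i\}}*_BP_{\{3\}}$ if $m_{i3}=\infty$. Then we apply it to $P_J=P_{\{1,3\}}*_{P_{\{3\}}}P_{\{2,3\}}$, which holds because of $m_{12}=\infty$.
\qed

\subsection{A divergent product}

\begin{lem}\label{triple} There is an admissible triple with the following properties:
\begin{itemize}
\item[(a)] If $i,j\in J$ and $m_{ij}=\infty$, then no nonzero vector of $E$ is fixed by $p_i$ and $p_j$.
\item[(b)] There are a unit vector $h_0\in E$ and finite products $\Pi_1,\Pi_2,\ldots$ of $p_1,p_2,p_3$, each containing the factor $p_1p_2$, such that $\|\Pi_k\cdots\Pi_1h_0\|\geq1/2$ for all $k$.
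\end{itemize}
\end{lem}
\Proof For any triple we write $Y_i:=\ker p_i$. For the triple $(p_i^0)$ the space $M_0:=Y_1+Y_2$ is closed and contains $\Sigma^{\oplus\infty}$. Its orthogonal complement is $Z_0=H_0\oplus H_1$, where $H_1$ is the sum of the lines $\C r$ in the copies of $\Lambda$. The compression of $p_3$ to $Z_0$ is $D=1\oplus\gamma$.

We take the data of Proposition \ref{div}, and let $M_\nu$ be the orthogonal complement of $Z_\nu$ in $E$. These spaces increase, and their union is dense. So we can choose unit vectors $d_\nu\in M_\nu$, $\nu\geq 1$, which are dense in the unit sphere of $E$, and each of which is orthogonal to almost all copies of $\Sigma$.

We change the triple in stages $\nu=1,2,\ldots$, such that $Y_1+Y_2=M_\nu$ after stage $\nu$. A stage consists of finitely many small rotations of $Y_1$ or $Y_2$, in planes orthogonal to almost all copies of $\Sigma$. Hence there is always a fresh copy of $\Sigma$, i.e., one which is orthogonal to $d_\nu$ and to all planes used before. On it the projections are still the initial ones.

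In each stage we also record finitely many strict inequalities, which are open conditions on the triple for the operator norm. The angles are chosen successively so small that the products of the rotations converge in norm, and all recorded inequalities hold for the limit. Stage $\nu$ has three steps.

(1) The space $M_\nu$ is spanned by $M_{\nu-1}$ and finitely many nonzero vectors $b\in Z_0$. We treat these in turn. Let $y$ be a unit vector proportional to $p_3D^{-1}b$. It is orthogonal to $\Sigma^{\oplus\infty}$, and modulo $M_0$ it is a nonzero multiple of $b$. In a fresh copy of $\Sigma$ we take $r\in Y_1\cap Y_2$ and $x:=r_3$. We rotate $Y_1$ in the plane of $x,y$. By Lemma \ref{rot} this enlarges $Y_1+Y_2$ by $\C b$. The rotation commutes with $p_3$, because $x,y\in\im p_3$. At the end of this step $Y_1+Y_2=M_\nu$.

(2) For each $i\in\{1,2\}$ with $m_{i3}=\infty$ we take a unit vector $x$ orthogonal to $r_i,r_3$ in a fresh copy of $\Sigma$. Then $x\in Y_i\cap Y_3$. We rotate $Y_i$ in the plane of $x,d_\nu$. By Lemma \ref{rot} the sum $Y_1+Y_2=M_\nu$ does not change. Because of $u_tx-\cos t\,x=\sin t\,d_\nu$ we now have $d_\nu\in Y_i+Y_3$. By von Neumann's theorem there is an $N$ with $\|(p_ip_3)^Nd_\nu\|<1/2$. We record this inequality.

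(3) Now $(p_1p_2)^N$ converges strongly to $[Z_\nu]$. We record $\|(p_1p_2)^Nd_\nu\|<1/2$ for a suitable $N$. There is at most one $k$ with $\nu=\nu_k$. If there is one, we set
\begin{equation*}
 \Pi_k:=\big((p_1p_2)^Np_3(p_1p_2)^N\big)^{N_k}.
\end{equation*}
For $N\to\infty$ this converges strongly to $([Z_\nu]D[Z_\nu])^{N_k}$. We fix $N\geq1$ such that $\|\Pi_kh_{k-1}-h_k\|<\eta_k+2^{-k-2}$, and record this inequality.

The limit triple is admissible. Suppose that $m_{ij}=\infty$, and that a unit vector $z$ is fixed by $p_i$ and $p_j$. Then the recorded inequalities give $|\ip z{d_\nu}|<1/2$ for all $\nu$, which contradicts the density of the $d_\nu$. This proves (a). Since the $\Pi_k$ are contractions, we get $\|\Pi_k\cdots\Pi_1h_0-h_k\|\leq1/4+1/4$, which proves (b).
\qed

\subsection{The induced representation}

\noindent{\bf Proof of Theorem \ref{exotic}:} We take the triple of Lemma \ref{triple}, and a representation $V$ as in Lemma \ref{lift}, which we may assume to be generated by $E$. Then $\pi:=\Ind_{P_J}^GV$ is generated by $E$. For $z,z'\in E$ and $g\in BwB$ we have
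\begin{equation}\label{coef}
 \ip{\pi(g)z}{z'}=\begin{cases}\ip{\tau_wz}{z'}&\text{if }w\in\We_J,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

(a) Let $\Th$ be a minimal special set. To see that $\pi$ is mixing on $P_\Th$, it suffices to show for fixed $a,a'\in G$ and $z,z'\in E$ that $\ip{\pi(aga')z}{z'}\to0$ as $g\to\infty$ in $P_\Th$.

Let $g\in BxB$ and $aga'\in BwB$. By the multiplication rule for the cells and the exchange condition, a reduced word of $w$ arises from one of $x$ in at most $s$ steps, where $s$ depends only on $a,a'$. Each step deletes a letter or appends one at an end. So $w$ has a reduced word $yx'y'$, where $y,y'$ have length at most $s$, and $x'$ is a word in $\Th$ of length at least $l(x)-s$.

By (\ref{coef}) we may assume $w\in\We_J$. For large $l(x)$ all letters of $\Th$ occur in $x'$, because $\Th$ is minimal. Then $\Th\subseteq J$, and since $\{1,2\}$ is special, $\Th$ is a pair with label $\infty$. The word $x'$ is alternating, so $k_\Th(x')\to\infty$. There are only finitely many vectors $\tau_{y'}z$. From Proposition \ref{conv} and Lemma \ref{triple} (a) we get $\tau_{x'}\tau_{y'}z\to0$.

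(b) We show that $\pi$ is not mixing. On $E$ we have $\Pi_k\cdots\Pi_1=\pi(\phi_k)$, where $\phi_k$ is the density of the corresponding convolution product of Haar probability measures of the groups $P_{\{i\}}$.

Consider the left regular representation. Its $B$-fixed vectors form $\ell^2(B\backslash G)$. The cosets of $B$ within one coset of $P_{\{1,2\}}$ are the edges of a tree with vertex degrees $q_1+1$ and $q_2+1$. The operators $p_1$, $p_2$ average over the edges at a vertex. The adjacency operator of this tree has norm $\sqrt{q_1}+\sqrt{q_2}$. So in the regular representation
\begin{equation*}
 \|p_1p_2\|=\frac{\sqrt{q_1}+\sqrt{q_2}}{\sqrt{(q_1+1)(q_2+1)}}<1 .
\end{equation*}
Applying our products to the characteristic function of $B$ we find $\|\phi_k\|_2\to0$. Therefore the probability densities $\mu_k:=\phi_k^**\phi_k$, which are bounded by $\|\phi_k\|_2^2$, converge uniformly to zero. But
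\begin{equation*}
 \int_G\ip{\pi(g)h_0}{h_0}\,\mu_k(g)\,dg=\|\Pi_k\cdots\Pi_1h_0\|^2\geq\frac14
\end{equation*}
for all $k$. Hence $\ip{\pi(g)h_0}{h_0}$ does not vanish at infinity.

(c) Every nonempty special set contains a minimal one. By (a) we have $e(\Th)=0$ for all special $\Th\neq\emptyset$. So (HM) fails, and by Proposition \ref{mix} (a) also (M) fails.
\qed

\section{Complete Kac-Moody groups}

Let $G$ be a complete Kac-Moody group over $\F_q$ as in \cite{CM}, with indecomposable generalized Cartan matrix $A=(a_{ij})$ of size $n$. It has a BN-pair as in Subsection \ref{SubNot}, with $q_i=q$ for all $i$. For $i\neq j$ we have $4\cos^2(\pi/m_{ij})=a_{ij}a_{ji}$ if $a_{ij}a_{ji}\leq3$, and $m_{ij}=\infty$ otherwise. The matrix $A$ is called 2-spherical if all $m_{ij}$ are finite.

\begin{thm}\label{KM}
\begin{itemize}
\item[(a)] If $n\leq2$ then $G$ has (M) and (HM).
\item[(b)] If $n\geq3$ and $A$ is not 2-spherical, then $G$ has neither (M) nor (HM).
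\item[(c)] Let $A$ be 2-spherical. Then $G$ has (M) and (HM) if $\rho(K)<q^{1/2}+q^{-1/2}$ for all $\emptyset\neq K\subsetneqq I$. This holds if $q\geq3(n-2)^2$. It holds for all $q$ if $A$ is of hyperbolic type or of type $E_n$.
\item[(d)] Let $A$ be 2-spherical. Then $G$ has (HM) if $q\geq11$, and for all $q$ if $A$ is simply laced.
\end{itemize}
\end{thm}
\Proof Part (a) follows from Theorem \ref{closure} and Proposition \ref{mix} (a), because the proper parabolic subgroups are compact. In (b) the diagram is connected, so an edge with label $\infty$ is adjacent to a third vertex, and Theorem \ref{exotic} applies.

To (c): The first statement follows from Proposition \ref{crit}, Theorem \ref{closure}, and Proposition \ref{mix} (a). Row sums give $\rho(K)\leq\sqrt3\,(n-2)$. For hyperbolic type the components of $K$ are finite or affine, so $\rho(K)\leq2$. For type $E_n$ we have $\rho(K)\leq\rho(I)\leq(2+\sqrt5)^{1/2}$, see \cite{BN}, and this is less than $2^{1/2}+2^{-1/2}$.

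To (d): By Propositions \ref{crit} and \ref{mix} (b) we only have to bound $\rho(\Th)$ for the minimal special sets $\Th$. Let $s:=|\Th|\geq3$. If $s=3$ then $\rho(\Th)\leq2\sqrt3$. Let $s\geq4$. We evaluate the quadratic form of the matrix defining $\rho(\Th)$ on the $s$ vectors which arise from a unit eigenvector for $\rho(\Th)$ by setting one coordinate to zero. Each set $\Th\setminus\{i\}$ is of finite type, so $\rho(\Th\setminus\{i\})<2$. Summation gives $(s-2)\rho(\Th)\leq2(s-1)$, and so $\rho(\Th)\leq3$. In both cases $\rho(\Th)\leq2\sqrt3<11^{1/2}+11^{-1/2}$. If $A$ is simply laced then $\Th$ is of affine type, and $\rho(\Th)=2$.
\qed

\begin{rem}\label{open} Some cases over small fields are not decided here. For (HM) these are 2-spherical types with a proper subdiagram of compact hyperbolic type, and $q\leq9$. For (M) these are the 2-spherical types for which some proper subset of $I$ is not a Kazhdan set. Property (T) can indeed fail for 2-spherical types over small fields, see \cite{CLT}. We also do not determine the relations among the generators of the weak closure.
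\end{rem}

\end{document}
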